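\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Coalg}{\mathbf{Coalg}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\ari}{\operatorname{ari}}
\newcommand{\cd}{\operatorname{card}}
\newcommand{\ba}{_{\mathrm{base}}}
\newcommand{\cpa}{{\textstyle\coprod_{\ari(\alpha)}}\,}

\title{Colimits of representable functors,\\ by way of small quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C$ and $\D$ be varieties of algebras, possibly infinitary.
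Bergman proved that the $\D$-coalgebras in $\C$ lying over a given
pseudocoalgebra have a final object, and bounded its cardinality.
It follows that the category of representable functors $\C\to\D$ has
small colimits.

A short, self-contained proof is given. Writing the values of the
co-operations as terms turns a coalgebra into an automaton, and
identifying the states that behave alike yields a quotient coalgebra of
bounded size. No subcoalgebras, transfinite chains or results on
accessible categories are used.

The proof sharpens the cardinality bound and applies to prevarieties as
well. Examples show that the new bound is attained.
\end{abstract}

\bigskip
The theorem to be proved is \cite[Theorem~4.6]{B}. We recall it in
\S\ref{S.back}, where we also discuss the earlier proofs and the sources
of our ideas. The present proof consists of three elementary lemmas,
Proposition~\ref{P.quot}, and Theorem~\ref{T.final}; the proposition is
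the step that is new. In \S\ref{S.pre} we pass to prevarieties, and
\S\ref{S.ex} contains examples.

\begin{center}\bf I. GENERAL RESULTS.\end{center}

\section{Conventions; coalgebras over a pseudocoalgebra, and their
colimits.}\label{S.conv}

Our notation is mostly that of \cite{B}. The varieties $\C$ and $\D$ have
small sets of operation symbols $\Omega_\C$ and $\Omega_\D$, and the
arity $\ari(\alpha)$ of a symbol may be any small cardinal. The
underlying set of an algebra $A$ is $|A|$. We take for granted that $\C$
has small limits, computed on underlying sets, and small colimits, each
generated by the images of the maps in its cocone. The $n$-fold copower
of $A$ in $\C$ is written $\coprod_n A$, and its coprojections $q_\iota$
$(\iota\in n)$. A homomorphism $g:A\to B$ induces
$\coprod_n g:\coprod_n A\to\coprod_n B$, characterized by
$(\coprod_n g)\,q_\iota=q_\iota\,g$.

An \emph{$\Omega_\D$-coalgebra} $R$ consists of an algebra $|R|$ in $\C$,
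whose underlying set we write $\|R\|$, and homomorphisms
\[
\alpha^R:\ |R|\ \to\ \cpa|R|\qquad(\alpha\in\Omega_\D),
\]
its \emph{co-operations}. A morphism $g:R\to R'$ is a homomorphism
$|R|\to|R'|$ such that
\begin{equation}\label{x.mor}
\alpha^{R'}g\ =\ (\cpa g)\,\alpha^R\qquad(\alpha\in\Omega_\D).
\end{equation}
For each $A$ in $\C$, the homomorphisms $|R|\to A$ form an
$\Omega_\D$-algebra $\C(R,A)$: the operation $\alpha$ assembles a tuple
of homomorphisms into a map on the copower, and composes this with
$\alpha^R$. By~\eqref{x.mor}, a morphism $R\to R'$ induces homomorphisms
$\C(R',A)\to\C(R,A)$. One calls $R$ a \emph{$\D$-coalgebra} if every
$\C(R,A)$ lies in $\D$. The $\D$-coalgebras form a category
$\Coalg(\C,\D)$, whose opposite is equivalent to the category
$\Rep(\C,\D)$ of representable functors $\C\to\D$ \cite{F}.

A \emph{pseudocoalgebra} $S$ \cite[Definition~4.1]{B} is given by
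algebras $S\ba$ and $S_\alpha$ $(\alpha\in\Omega_\D)$ in $\C$, together
with arbitrary homomorphisms
\[
\alpha^S,\ c_{\alpha,\iota}:\ S\ba\ \to\ S_\alpha
\qquad(\alpha\in\Omega_\D,\ \iota\in\ari(\alpha)).
\]
We fix such an $S$, and let $c_\alpha:\cpa S\ba\to S_\alpha$ be the map
with components $c_{\alpha,\iota}$.

\begin{definition}\label{D.over}
A \emph{marked coalgebra} is an $\Omega_\D$-coalgebra $R$ given with a
homomorphism $f^R:|R|\to S\ba$. Morphisms $g:R\to R'$ of marked
coalgebras must satisfy~\eqref{x.mor} and $f^{R'}g=f^R$. The
\emph{coalgebras over $S$} form the full subcategory of those marked
coalgebras which are $\D$-coalgebras and satisfy
\begin{equation}\label{x.over}
\alpha^S f^R\ =\ c_\alpha\,(\cpa f^R)\,\alpha^R
\qquad(\alpha\in\Omega_\D).
\end{equation}
\end{definition}

(This is the category of \cite[Definition~4.2]{B}. There one is also
given maps $f_\alpha:\cpa|R|\to S_\alpha$, with
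$f_\alpha q_\iota=c_{\alpha,\iota}f^R$ and
$f_\alpha\alpha^R=\alpha^Sf^R$. The first condition says that
$f_\alpha=c_\alpha(\cpa f^R)$, and the second then
becomes~\eqref{x.over}.)

The following observation is the only place where we have to deal with
the identities of $\D$.

\begin{lemma}\label{L.desc}
Let $g_j:R_j\to R$ be a small family of morphisms of marked coalgebras
whose images together generate $|R|$. If every $R_j$ is a coalgebra over
$S$, then so is $R$.
\end{lemma}

\begin{proof}
A homomorphism out of $|R|$ is determined by its composites with the
$g_j$. Hence $\C(R,A)$ embeds in $\prod_j\C(R_j,A)$, and so lies in $\D$.
For the same reason \eqref{x.over} holds for $R$, since composing its two
sides with $g_j$ gives the two sides of~\eqref{x.over} for $R_j$.
\end{proof}

It has a standard consequence (cf.\ \cite[Lemma~1.1]{B}).

\begin{lemma}\label{L.colim}
The category of coalgebras over $S$ has small colimits.
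\end{lemma}

\begin{proof}
Given a small diagram $(R_j)$, let $g_j:|R_j|\to B$ be a colimit cocone
in $\C$. The maps $f^{R_j}$ form a cocone, and so, for each $\alpha$, do
the maps $(\cpa g_j)\,\alpha^{R_j}$. The induced homomorphisms
$B\to S\ba$ and $B\to\cpa B$ make $B$ a marked coalgebra and the $g_j$
morphisms. By Lemma~\ref{L.desc} it is a coalgebra over $S$. A
homomorphism $h$ from $B$ to another coalgebra over $S$ is a morphism
whenever all the $hg_j$ are, because the required equations can be tested
after composing with the $g_j$. This gives the universal property.
\end{proof}

\section{Background; earlier proofs; the idea of the present
one.}\label{S.back}

Let $\lambda_\C$ and $\lambda_\D$ be regular infinite cardinals exceeding
all arities of $\C$ and of $\D$ respectively. Let $\mu$ be the least
cardinal $\geq\max(\cd(\Omega_\C),\cd(\Omega_\D),2)$ such that
$\mu^n=\mu$ for all cardinals $0<n<\lambda_\C$. Bergman's main theorem
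says that \emph{the category of coalgebras over $S$ has a final object,
whose underlying set has cardinality at most}
\begin{equation}\label{x.old}
\max(\cd(|S\ba|),\,\lambda_\D)^{\mu}.
\end{equation}

Since colimits exist, what has to be found is a solution set: a small set
of objects such that every object maps to one of them. Bergman obtains it
by first placing each element of a coalgebra in a \emph{subcoalgebra} of
bounded size \cite[\S3]{B}. This is delicate, because an inclusion of
algebras need not induce one-to-one maps on copowers. He therefore bounds
the number of relations needed to derive an equality, introduces
copower-pure subalgebras, and interleaves two closure processes along a
chain of length $\lambda_\C$. He then passes to coalgebras having no
proper quotients, and bounds their size by counting their possible small
subcoalgebras.

The other known route is through accessible categories. Par\'e observed
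(see the opening of \cite{B}) that the theorem can be deduced from
results in \cite{MP}. Poinsot and Porst \cite[Theorem~17]{PP} show that
the coalgebras of a finitary theory in any locally presentable category
form a locally presentable, hence complete, category; a still wider
setting is treated in \cite{Fo}. Such deductions are brief, but they
invoke the theorems that inserters and equifiers of accessible categories
are accessible, and the difficulty lies in those theorems. Their direct
proofs, which go back to Ulmer and are written out in
\cite[\S\S3--4]{P}, again build small objects mapping \emph{into} a given
one, with one chain construction to produce the structure maps and
another to enforce the equations. The bound~\eqref{x.old} would need a
further argument.

We shall instead construct a small \emph{quotient} of a given coalgebra,
in a single step. Copowers of inclusions then never arise, and the
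identities come for free from Lemma~\ref{L.desc}. (We do not recover the
existence of small subcoalgebras, or local presentability; the theorem
turns out to need neither.) To see the idea, suppose that $\C$ is the
variety of semigroups, that there is one binary co-operation $\beta$, and
that two elements $r,\,r'$ satisfy
\[
\beta^R(r)=q_0(a)\,q_1(b)\,q_0(c),\qquad
\beta^R(r')=q_0(a')\,q_1(b')\,q_0(c').
\]
The two expressions have the same shape. So $\beta^R$ raises no obstacle
to identifying $r$ with $r'$, provided that we also identify $a,b,c$ with
$a',b',c'$. We can do that in turn if the expressions for these elements
have matching shapes, and so on. Thus each element has a tree of shapes,
and elements with the same tree can be identified. The number of possible
trees is bounded independently of~$R$.

This device is borrowed from automata theory: it is the equivalence of
states of Moore \cite{Mo} and Nerode \cite{N}. The closest earlier use of
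it that we know is by Gumm and Schr\"oder \cite{GS}, who obtain the final
coalgebra of a bounded endofunctor of $\mathbf{Set}$ as a quotient of a
Moore automaton; see \cite{AMV} for a version with trees. The test by
which we check that our quotient is a coalgebra is an analog of the
precongruence condition of Aczel and Mendler \cite{AM}. For endofunctors
of varieties, final coalgebras are described in \cite{AMMS}, on the
assumption that intersections are preserved. What we add is the
observation that the automaton may \emph{ignore the algebra structure}
of $R$. Its transition maps need not be homomorphisms, and its
equivalence relation need not be a congruence. It is enough to divide by
the congruence which that relation generates.

\section{Quotient coalgebras of bounded cardinality.}\label{S.quot}

Choose cardinals $\kappa$ and $\sigma$ such that
\begin{equation}\label{x.ks}
\begin{aligned}
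&\kappa\ \geq\ \aleph_0,\ \ \cd(\Omega_\D),\ \
 \text{and every arity of }\C;\\
&\sigma\ \geq\ 2,\ \ \cd(|S\ba|),\ \ \cd(\Omega_\C),\ \
 \text{and every arity of }\D.
\end{aligned}
\end{equation}
Put $\nu=\sigma^\kappa$, so that $\nu^\kappa=\nu>\kappa$. Let $W$ be the
set of finite strings of elements of $\kappa$, including the empty
string; it has cardinality $\kappa$. By a \emph{term} in a set $X$ of
variables we mean an element of the absolutely free $\Omega_\C$-algebra
on $X$.

\begin{lemma}\label{L.terms}
\textup{(i)} Each term involves at most $\kappa$ variables.

\textup{(ii)} If $\cd(X)\leq\nu$, there are at most $\nu$ terms in $X$.
Hence an algebra in $\C$ with at most $\nu$ generators has at most $\nu$
elements.
\end{lemma}

\begin{proof}
A term is determined by its parse tree, which is a partial function from
$W$ to the disjoint union of $X$ and $\Omega_\C$: the empty string goes
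to the outermost symbol, and the string $iw$ goes to the symbol at
position $w$ in the $i$-th argument. Such a function takes at most
$\kappa$ values, and in case~(ii) there are at most $\nu^\kappa=\nu$ such
functions.
\end{proof}

Here is the key step.

\begin{proposition}\label{P.quot}
Every coalgebra $R$ over $S$ has a surjective morphism to a coalgebra
over $S$ with at most $\nu$ elements.
\end{proposition}

\begin{proof}
Let $r\in\|R\|$. For each $\alpha\in\Omega_\D$, express $\alpha^R(r)$ by
a term in the generators $q_\iota(a)$ $(a\in\|R\|)$ of $\cpa|R|$. By
Lemma~\ref{L.terms}(i), and since $\cd(\Omega_\D)\leq\kappa$, at most
$\kappa$ elements $a$ occur in these expressions altogether. List them as
a $\kappa$-tuple $(r\cdot i)_{i\in\kappa}$, filling any unused places
with $r$. Then
\begin{equation}\label{x.term}
\alpha^R(r)\ =\
t_{\alpha,r}\bigl((q_\iota(r\cdot i))_{\iota\in\ari(\alpha),\,i\in\kappa}\bigr),
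\end{equation}
where $t_{\alpha,r}$ is a term in the set of variables
$\ari(\alpha)\times\kappa$. Fix such choices for every $r$, and define
the \emph{label} of $r$ to be
\[
\ell(r)\ =\ \bigl(f^R(r),\ (t_{\alpha,r})_{\alpha\in\Omega_\D}\bigr).
\]
By Lemma~\ref{L.terms}(ii), there are at most $\nu\cdot\nu^\kappa=\nu$
possible labels.

For $w=i_1\dots i_m\in W$, write
$r\cdot w=(\dots(r\cdot i_1)\dots)\cdot i_m$, which is $r$ if $m=0$.
Define
\[
r\sim r'\quad\Longleftrightarrow\quad
\ell(r\cdot w)=\ell(r'\cdot w)\ \text{ for all }w\in W.
\]
This equivalence relation has at most $\nu^\kappa=\nu$ classes. Looking
at the empty string, and at the strings beginning with $i$, we see that
\begin{equation}\label{x.bisim}
r\sim r'\quad\Longrightarrow\quad\ell(r)=\ell(r'),\ \text{ and }\
r\cdot i\,\sim\,r'\cdot i\ \text{ for all }i\in\kappa.
\end{equation}

Let $e:|R|\to B$ be the quotient of $|R|$ by the congruence generated by
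$\sim$. Then $B$ has at most $\nu$ elements. Applying $\cpa e$
to~\eqref{x.term} gives
\[
(\cpa e)\,\alpha^R(r)\ =\
t_{\alpha,r}\bigl((q_\iota\,e(r\cdot i))_{\iota\in\ari(\alpha),\,i\in\kappa}\bigr).
\]
By~\eqref{x.bisim}, the right-hand side depends only on the $\sim$-class
of $r$, and the same is true of $f^R(r)$. Thus the kernels of the
homomorphisms $(\cpa e)\,\alpha^R$ and $f^R$ are congruences containing
$\sim$, so these homomorphisms factor through $e$. The resulting maps
$B\to\cpa B$ and $B\to S\ba$ make $B$ a marked coalgebra and $e$ a
morphism. By Lemma~\ref{L.desc}, it is a coalgebra over $S$.
\end{proof}

\section{The final coalgebra, and limits.}\label{S.final}

We now have our solution set. The rest is a form of Freyd's initial
object argument (cf.\ \cite[\S\S V.6, X.1]{ML}), which we write out
because it also yields the bound.

\begin{theorem}\label{T.final}
For every pseudocoalgebra $S$, the category of coalgebras over $S$ has a
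final object. This has at most $\sigma^\kappa$ elements, for any $\kappa$
and $\sigma$ satisfying~\eqref{x.ks}. In particular, its cardinality is
at most~\eqref{x.old}.
\end{theorem}

\begin{proof}
We work in the category of coalgebras over $S$. The objects whose
underlying sets are subsets of $\nu$ form a small full subcategory $\K$,
and by Proposition~\ref{P.quot}, every object has a morphism to one in
$\K$. By Lemma~\ref{L.colim}, the inclusion of $\K$ has a colimit $Z$,
with cocone $u_K:K\to Z$. So every object has a morphism to $Z$.

We claim that every morphism $h:Z\to R$ has a left inverse. Choose
$g:R\to L$ with $L$ in $\K$. For each $K$ in $\K$, the composite
$g\,h\,u_K:K\to L$ is a morphism of $\K$, so $u_L\,g\,h\,u_K=u_K$. Hence
$u_L\,g\,h=\mathrm{id}_Z$, as claimed.

Applied to the coequalizer of two morphisms $R\to Z$, the claim shows
that they are equal. Thus $Z$ is final. Applied to a morphism from $Z$ to
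an object of $\K$, it shows that $\cd(\|Z\|)\leq\nu$.

It remains to compare the bounds. The cardinal $\mu$ is infinite, since
$\mu^2=\mu\geq2$, and $\mu=\mu^n>n$ for each nonzero arity $n$ of $\C$.
So we may take $\kappa=\mu$. We may take $\sigma$ to be the
cardinal~\eqref{x.old}, which is at least $2^\mu>\cd(\Omega_\C)$. Then
$\sigma^\kappa=\sigma$.
\end{proof}

As in \cite[Theorems~4.7 and~4.9]{B}, particular choices of $S$ give
limits and cofree coalgebras.

\begin{theorem}\label{T.lim}
The category $\Coalg(\C,\D)$ is complete, so $\Rep(\C,\D)$ is cocomplete.
The limit of a small diagram $(R_j)$ obeys the bounds of
Theorem~\ref{T.final}, with $\varprojlim\|R_j\|$ in place of $|S\ba|$.
Moreover, the functor $R\mapsto|R|$ from $\Coalg(\C,\D)$ to $\C$ has a
right adjoint.
\end{theorem}

\begin{proof}
Let $S\ba=\varprojlim|R_j|$, with projections $p_j$, and let
$S_\alpha=\prod_j\cpa|R_j|$. Let $\alpha^S$ and $c_{\alpha,\iota}$ have
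$j$-th components $\alpha^{R_j}p_j$ and $q_\iota p_j$ respectively. A
homomorphism $f:|R|\to S\ba$ amounts to a cone of homomorphisms $p_jf$,
and the $j$-th component of~\eqref{x.over} says that $p_jf$ is a morphism
of coalgebras. So the coalgebras over $S$ are the cones on our diagram,
and a final one is a limit.

Given instead an algebra $A$ in $\C$, let $S\ba=A$, and let each
$S_\alpha$ have one element. Then \eqref{x.over} holds automatically, and
the final coalgebra over $S$ is the value at $A$ of the right adjoint.
\end{proof}

Taking $\kappa=\aleph_0$ and $\sigma=2^{\aleph_0}$, we get

\begin{corollary}\label{C.cont}
Suppose that $\C$ has at most $2^{\aleph_0}$ operations, each of at most
countable arity, and that $\D$ has at most countably many operations,
each of arity at most $2^{\aleph_0}$. Then the limit of a diagram of at
most countably many $\D$-coalgebras, each with at most $2^{\aleph_0}$
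elements, has at most $2^{\aleph_0}$ elements. In particular, so does the
final $\D$-coalgebra.\qed
\end{corollary}

In \cite[Corollary~4.8]{B} this conclusion is obtained for $\C$ finitary
with at most countably many operations. When $\C$ is the variety of
commutative algebras over the real numbers and $\D$ that of groups, for
instance, our corollary applies, while the cardinal~\eqref{x.old} is at
least $2^{2^{\aleph_0}}$.

\section{Extension to prevarieties.}\label{S.pre}

By a \emph{prevariety} we mean a class of algebras of a given type that
is closed under isomorphisms, subalgebras and small products. Bergman
suggests in \cite[\S8]{B} that his results should carry over to such
classes. For the results above, this takes only a few lines.

\begin{proposition}\label{P.pre}
Theorems~\ref{T.final} and~\ref{T.lim} remain true when $\C$ and $\D$ are
prevarieties.
\end{proposition}

\begin{proof}
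All that we used about $\D$, in Lemma~\ref{L.desc}, was that it is a
prevariety. Call a congruence on an $\Omega_\C$-algebra a
\emph{$\C$-congruence} if the quotient lies in $\C$. The kernel of a
homomorphism into a member of $\C$ is a $\C$-congruence, and so is any
intersection of $\C$-congruences. Hence $\C$ has colimits, obtained by
dividing colimits of $\Omega_\C$-algebras by their least
$\C$-congruences, and these are generated by the images of their cocones.
Limits are still computed on underlying sets. In
Proposition~\ref{P.quot}, divide by the least $\C$-congruence containing
$\sim$. The proofs are otherwise unchanged.
\end{proof}

\begin{center}\bf II. EXAMPLES.\end{center}

\section{Cases in which the bound is attained.}\label{S.ex}

In this section $\kappa$ and $\sigma$ are arbitrary infinite cardinals,
the varieties have no identities, and every $S_\alpha$ has one element.

First let $\C=\mathbf{Set}$ and $S\ba=A$. A coalgebra over $S$ is a set
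$R$ with a map $R\to A$ and maps $R\to\ari(\alpha)\times R$. Equivalently,
it is a set with a self-map $r\mapsto r\cdot\alpha$ for each
$\alpha\in\Omega_\D$, and a labeling
\[
\ell:\ R\ \to\ L=A\times{\textstyle\prod_\alpha}\ari(\alpha).
\]
So here a coalgebra is already a Moore automaton, and the final one is
well known. It is the set of all functions $b$ from finite strings over
$\Omega_\D$ to $L$, where the label of $b$ is its value at the empty
string, and $(b\cdot\alpha)(w)=b(\alpha w)$. The unique morphism into it
sends $r$ to the function $w\mapsto\ell(r\cdot w)$. For one binary
operation and $\cd(A)=1$, this is the Cantor set found in \cite[\S5]{B}.
It has exactly $\sigma^\kappa$ elements if $\D$ has $\kappa$ unary
operations and $\cd(A)=\sigma$, and also if $\D$ has $\kappa$ operations
of arity $\sigma$ and $\cd(A)=1$.

Next let $\D$ have a single operation, which is zeroary, and let $S\ba$
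have one element. A coalgebra over $S$ is then an algebra with a
homomorphism to the initial algebra $I$ of $\C$, so the final one is $I$
itself. If $\C$ has $\sigma$ zeroary operations and one $\kappa$-ary
operation, then applying the latter to tuples of the former gives
$\sigma^\kappa$ distinct elements of $I$. The bound of
Theorem~\ref{T.final} is thus attained again, this time on account of
$\C$ alone.

\end{document}
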